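\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Continuous functions on Milutin compacta]{Isomorphic classification of spaces of continuous functions on Milutin compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to isomorphism the Banach spaces $C(K)$, where $K$ is an infinite Milutin (in particular, Dugundji) compactum of arbitrary weight, and show that all these spaces are primary.
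\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

All uncountable metrizable compacta $K$ have isomorphic spaces $C(K)$ \cite{mil}, while the countable ones give $\aleph_1$ isomorphism types, which can be read off from the Cantor--Bendixson height \cite{bp}. Pe{\l}czy\'nski \cite{p68} began to extend this classification to non-metrizable compacta, and introduced for this purpose the classes of Milutin, almost Milutin and Dugundji compacta. His method gives $C(K)\simeq C(D^{\tau})$ whenever $K$ is almost Milutin, has weight $\tau$ and contains the Cantor cube $D^{\tau}$. Haydon showed that Dugundji compacta are Milutin \cite{h74} and studied the cubes they contain \cite{h76}. By the work of Hagler, Gerlits and Efimov \cite{hag,ger,efi}, the cube $D^\tau$ is always present if $\cf\tau>\omega$. If $\tau>\cf\tau=\omega$ it may be absent, and here the classification has, to our knowledge, remained open, even for Dugundji compacta of weight $\aleph_{\omega}$. The recent refinement of Pe{\l}czy\'nski's theorem in \cite[Section 4]{lmrs} also assumes that the cube is present.

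We complete the classification. To every infinite compactum $K$ we assign an index $\iota(K)$, which is an ordinal or $\infty$, and we prove that the weight and the index form a complete system of isomorphic invariants of $C(K)$ for almost Milutin $K$ (Theorem \ref{T:main}). Every weight of countable cofinality carries exactly $\aleph_1$ isomorphism types (Corollary \ref{C:count}). For arbitrary dyadic compacta the same two invariants decide when $C(K)$ embeds into $C(L)$ (Theorem \ref{T:order}). The topological basis of these results is a family of model compacta: a non-metrizable dyadic compactum without a cube of full weight contains one of the models, and is an image of the product of the same model and a cube of smaller weight (Propositions \ref{P:embed} and \ref{P:factor}). Finally, we prove that $C(K)$ is primary for every infinite almost Milutin compactum $K$ (Corollary \ref{C:primary}). For metrizable $K$ this is due to Lindenstrauss and Pe{\l}czy\'nski \cite{lp}, Alspach and Benyamini \cite{ab} and Billard \cite{bil}; a current survey of primary spaces is given in \cite{ak}. All results are proved in ZFC.

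\section{Preliminaries}\label{S:pre}

A compactum is a compact Hausdorff space, and $w(K)$ is the weight of $K$. Maps are continuous, Banach spaces are real, and operators are linear and bounded. We write $X\simeq Y$ if $X$ and $Y$ are isomorphic, and $X\prec Y$ if $X$ is isomorphic to a complemented subspace of $Y$.

Let $D=\{0,1\}$. For $B\subseteq\Gamma$ the projection $D^{\Gamma}\to D^{B}$ is denoted by $\pi_B$. A set $Z\subseteq D^\Gamma$ \emph{depends on} $B$ if $Z=\pi_B^{-1}\pi_B(Z)$. A map defined on $Z$ depends on $B$ if it is constant on the fibers of $\pi_B|Z$. For a partial function $p$ from $\Gamma$ to $D$ put $[p]=\{x\in D^{\Gamma}\colon p\subseteq x\}$. A partial function with finite domain will be called a \emph{condition}.

The following standard facts (see \cite{eng}) are used without comment. Maps of compacta do not raise weight. For infinite $\tau$, a compactum covered by finitely many closed sets of weight $<\tau$ has weight $<\tau$. A map from a closed subset of $D^\Gamma$ into a compactum $K$ depends on at most $\max\{w(K),\omega\}$ coordinates. A product of metrizable compacta satisfies the countable chain condition, and closures of its open subsets depend on countably many coordinates.

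\begin{defin}[\cite{p68}]
A compactum $K$ is \emph{dyadic} if there is a surjection $f\colon D^{\Gamma}\to K$ for some $\Gamma$. It is \emph{almost Milutin} if $f$ can be chosen together with an operator $u\colon C(D^{\Gamma})\to C(K)$ such that $u(\varphi\circ f)=\varphi$ for all $\varphi\in C(K)$. It is \emph{Milutin} if, in addition, $u$ can be chosen positive.
\end{defin}

Products of metrizable compacta, compact groups and, more generally, Dugundji compacta are Milutin (see \cite{p68,h74} and \cite[Section 4]{lmrs}).

Let $\cR$ be the class of spaces homeomorphic to retracts of Cantor cubes. By \cite{h74} these are the non-empty zero-dimensional Dugundji compacta. The class $\cR$ contains all non-empty zero-dimensional metrizable compacta and is closed under products, retracts and non-empty clopen subsets. We recall the proof of its basic property.

\begin{pro}\label{P:ext}
Let $P\in\cR$ be a subspace of a compactum $K$. Then $C(P)\prec C(K)$. If $K$ is zero-dimensional, then $P$ is a retract of $K$.
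\end{pro}
\begin{proof}
Let $\rho\colon D^{\Gamma}\to P$ be a retraction. Extend the inclusion $P\subseteq D^\Gamma$ to a map $g\colon K\to[0,1]^{\Gamma}$, and let $m_x$ be the product measure on $D^\Gamma$ with mean $g(x)$. Sending $\varphi\in C(P)$ to the function $x\mapsto\int\varphi\circ\rho\,dm_x$ gives a right inverse of the restriction operator. If $K$ is zero-dimensional, $g$ can be chosen with values in $D^{\Gamma}$, and $\rho g$ is a retraction.
\end{proof}

The next theorem belongs to Gerlits \cite{ger} and Efimov \cite{efi}; see also \cite{hag}.

\begin{thm}\label{T:eg}
A dyadic compactum of weight $\tau$, where $\cf\tau>\omega$, contains a copy of $D^{\tau}$.
\end{thm}

Three results from Banach space theory will be used. The first is Pe{\l}czy\'nski's decomposition method \cite{p60}, and the second is Rosenthal's lemma \cite{ros}.

\begin{thm}\label{T:dec}
If $X\prec Y\prec X$ and $X\simeq c_0(X)$, then $X\simeq Y$. In particular, $c_0(Y)\prec Y$ implies $Y\simeq c_0(Y)$.
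\end{thm}

\begin{thm}\label{T:ros}
Let $(\nu_n)$ be a bounded sequence of signed measures, $(G_n)$ a sequence of pairwise disjoint measurable sets, and $\varepsilon>0$. There is an infinite set $H\subseteq\omega$ such that $|\nu_n|\bigl(\bigcup\{G_m\colon m\in H,\ m\neq n\}\bigr)<\varepsilon$ for all $n\in H$.
\end{thm}

The third is Samuel's computation of the Szlenk index of $C(S)$ for countable $S$ \cite{sam}; a direct proof is in \cite{hl}. Given a compactum $S$ and $\varepsilon>0$, let $\Delta_0$ be the closed unit ball of $C(S)^*$. Obtain $\Delta_{\gamma+1}$ from $\Delta_\gamma$ by removing all relatively weak$^*$ open sets of norm diameter $\leq\varepsilon$, and take intersections at limit ordinals.

\begin{thm}\label{T:sam}
Let $\xi<\omega_1$, and let $S$ be a countable compactum whose Cantor--Bendixson derivative of order $\omega^{\xi}$ is finite. Then $\Delta_{\omega^{\xi+1}}=\emptyset$ for every $\varepsilon>0$.
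\end{thm}

\section{The $\tau$-height}\label{S:height}

We measure a compactum by successively removing its open subsets of small weight. This is an instance of Stone's kernel constructions \cite{sto}.

\begin{defin}\label{D:height}
Let $\tau$ be an infinite cardinal and $K$ a compactum. By $K'$ we denote the closed set of points all of whose neighborhoods in $K$ have weight $\geq\tau$. Put $K^{(0)}=K$, $K^{(\alpha+1)}=(K^{(\alpha)})'$, and $K^{(\alpha)}=\bigcap_{\beta<\alpha}K^{(\beta)}$ for limit $\alpha$. The \emph{$\tau$-height} $\hgt(K)$ is the least $\alpha$ with $K^{(\alpha)}=\emptyset$, or $\infty$ if there is none.
\end{defin}

By compactness, $\hgt(K)$ is not a limit ordinal, and $K'=\emptyset$ if and only if $w(K)<\tau$. Hence the following makes sense.

\begin{defin}\label{D:index}
Let $K$ be an infinite compactum and $\tau=w(K)$. The \emph{index} $\iota(K)$ is $\infty$ if $\hgt(K)=\infty$. Otherwise it is the ordinal $\xi$ such that $\omega^{\xi}<\hgt(K)<\omega^{\xi+1}$.
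\end{defin}

For $\tau=\omega$ the sets $K^{(\alpha)}$ are the Cantor--Bendixson derivatives. The usual rules hold for every $\tau$: we have $(K^{(\alpha)})^{(\beta)}=K^{(\alpha+\beta)}$; if $L$ is closed in $K$, then $L^{(\alpha)}\subseteq K^{(\alpha)}$; and if $L$ is clopen, then $L^{(\alpha)}=L\cap K^{(\alpha)}$. Also $(K\times P)^{(\alpha)}=K^{(\alpha)}\times P$ if $w(P)<\tau$, and $\hgt(D^\tau)=\infty$.

There is a parallel construction for a surjection $f\colon X\to K$ of compacta. Let $Z_0=X$. Let $Z_{\alpha+1}$ consist of those $x\in Z_\alpha$ for which $w(f(V\cap Z_\alpha))\geq\tau$ for every closed neighborhood $V$ of $x$, and take intersections at limit ordinals. The sets $Z_\alpha=Z_\alpha(f)$ are closed.

\begin{lem}\label{L:image}
$f(Z_\alpha)=K^{(\alpha)}$ for every $\alpha$.
\end{lem}
\begin{proof}
Limit steps follow from compactness, and successor steps reduce to the case $\alpha=1$. Clearly $f(Z_1)\subseteq K'$. If $f^{-1}(y)\cap Z_1=\emptyset$, then a neighborhood of $f^{-1}(y)$ is covered by finitely many closed sets whose images have weight $<\tau$. The union of these images is a neighborhood of $y$, so $y\notin K'$.
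\end{proof}

From now until the end of Section \ref{S:models} we assume that $\tau>\cf\tau=\omega$, and we fix uncountable regular cardinals $\tau_0<\tau_1<\dots$ with supremum $\tau$. Further, $f\colon D^{\Gamma}\to K$ is a surjection and $Z_\alpha=Z_\alpha(f)$.

\begin{lem}\label{L:countable}
For $\alpha<\omega_1$ the set $Z_\alpha$ depends on countably many coordinates.
\end{lem}
\begin{proof}
Only the successor step needs proof. Suppose that $Z=Z_\alpha$ depends on a countable set $A$, so that $Z=\pi_A(Z)\times D^{\Gamma\setminus A}$ is a product of metrizable compacta. Let $O_n$ be the union of all relatively clopen sets $V\subseteq Z$ with $w(f(V))\leq\tau_n$. Countably many of these sets, say $V_i$, have union dense in $O_n$. Choose $B\supseteq A$ with $|B|\leq\tau_n$ on which all $V_i$ and all $f|V_i$ depend. Let $\rho\colon D^\Gamma\to D^\Gamma$ replace the coordinates outside $B$ by zeros. Then $f\rho=f$ on each $V_i$, hence on $\cl O_n$. Therefore $w(f(\cl O_n))\leq\tau_n$, and $O_n$ is the interior of $\cl O_n$ in $Z$. Thus $Z\setminus O_n$ is the closure of an open subset of $Z$ and depends on countably many coordinates. So does $Z_{\alpha+1}=\bigcap_n(Z\setminus O_n)$.
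\end{proof}

\begin{cor}\label{C:derived}
If $K\in\cR$ and $\alpha<\omega_1$, then $K^{(\alpha)}$ is a $G_\delta$-subset of $K$, and it is empty or belongs to $\cR$.
\end{cor}
\begin{proof}
Let $f$ be a retraction of $D^\Gamma$ onto $K\subseteq D^\Gamma$. If $K^{(\beta)}\subseteq Z_\beta$, then $f(V\cap Z_\beta)\supseteq V\cap K^{(\beta)}$ for every $V$, whence $K^{(\beta+1)}\subseteq Z_{\beta+1}$. By induction, $K^{(\alpha)}\subseteq Z_\alpha$. By Lemma \ref{L:image}, $K^{(\alpha)}=K\cap Z_\alpha$ and $f$ retracts $Z_\alpha$ onto this set. Now apply Lemma \ref{L:countable}.
\end{proof}

Next we look for large sets of coordinates of $x$ which can be recovered from $f(x)$. The use of the $\Delta$-system lemma for this purpose is familiar from the embedding theorems for dyadic compacta quoted above.

\begin{defin}
A condition $s$ is \emph{$n$-rich} if there are a set $I\subseteq\Gamma$ of cardinality $\tau_n$ and conditions $p_a$, $a\in I$, such that
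\begin{itemize}
\item[(a)] the sets $\dom s$, $\{a\}$ and $\dom p_a$, $a\in I$, are all pairwise disjoint;
\item[(b)] if $x,y\in[s\cup p_a]$ and $f(x)=f(y)$, then $x(a)=y(a)$.
\end{itemize}
\end{defin}

\begin{lem}\label{L:rich}
Let $\alpha<\omega_1$, $n\in\omega$, and let $r$ be a condition with $[r]\cap Z_{\alpha+1}\neq\emptyset$. Then there is an $n$-rich condition $s\supseteq r$ with $[s]\cap Z_\alpha\neq\emptyset$.
\end{lem}
\begin{proof}
The set $Y=[r]\cap Z_\alpha$ depends on a countable set $A\supseteq\dom r$, and $w(f(Y))\geq\tau$. Let $I_0$ consist of those $a\in\Gamma\setminus A$ for which two points of $Y$, differing only at $a$, have different images. Changing finitely many coordinates outside $A\cup I_0$ does not change the image of a point of $Y$. By continuity $f|Y$ depends on $A\cup I_0$, and so $|I_0|\geq\tau$.

For $a\in I_0$, continuity gives a condition $q_a\supseteq r$ such that $a\notin\dom q_a$, $[q_a]\cap Y\neq\emptyset$, and the sets $\{x\in[q_a]\colon x(a)=i\}$, $i=0,1$, have disjoint images. Choose $I\subseteq I_0$ of cardinality $\tau_n$ so that the sets $\{a\}\cup\dom q_a$, $a\in I$, form a $\Delta$-system with a root $R$. We may assume that $I\cap R=\emptyset$ and that all $q_a$, $a\in I$, have the same restriction $s$ to $R$. Then $s$ is as required, with $p_a=q_a\setminus s$.
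\end{proof}

\begin{lem}\label{L:blocks}
Let $A\subseteq\Gamma$ be countable, and let $\Sigma$ be the set of all pairs $j=(s,n)$ such that $s$ is $n$-rich and $\dom s\subseteq A$. There are pairwise disjoint sets $\Gamma_j\subseteq\Gamma\setminus A$, $j\in\Sigma$, and a function $q\colon\Gamma\setminus(A\cup\bigcup_j\Gamma_j)\to D$ such that for every $j=(s,n)\in\Sigma$ we have $|\Gamma_j|=\tau_n$ and
\begin{equation}\label{E:read}
x,y\in[q]\cap[s],\quad f(x)=f(y)\quad\Longrightarrow\quad x|\Gamma_j=y|\Gamma_j .
\end{equation}
\end{lem}
\begin{proof}
Enumerate the countable set $\Sigma$. Well-order the pairs $(\gamma,j)$, where $j=(s,n)\in\Sigma$ and $\gamma<\tau_n$, lexicographically. Such a pair has fewer than $\tau_n$ predecessors. So at step $(\gamma,j)$ we can pick $a$ and $p_a$ from a family witnessing that $s$ is $n$-rich in such a way that $\{a\}\cup\dom p_a$ misses $A$ and all the finite sets picked earlier. Put this $a$ into $\Gamma_j$. In the end let $q$ be any function with the stated domain which extends all the chosen $p_a$.
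\end{proof}

\begin{pro}\label{P:dichotomy}
A dyadic compactum $K$ either contains a copy of $D^\tau$ or has countable $\tau$-height.
\end{pro}
\begin{proof}
Suppose that $K^{(\alpha)}\neq\emptyset$ for all $\alpha<\omega_1$. Call a condition $r$ large if $[r]$ meets every $Z_\alpha$, $\alpha<\omega_1$. Then $r_0=\emptyset$ is large. Given a large $r_n$, choose by Lemma \ref{L:rich} an $n$-rich $s_{n,\alpha}\supseteq r_n$ with $[s_{n,\alpha}]\cap Z_\alpha\neq\emptyset$ for each $\alpha<\omega_1$. There are an uncountable $H_n\subseteq\omega_1$ and a condition $r_{n+1}\supseteq r_n$ such that the conditions $s_{n,\alpha}$, $\alpha\in H_n$, extend $r_{n+1}$ and the sets $\dom(s_{n,\alpha}\setminus r_{n+1})$, $\alpha\in H_n$, are pairwise disjoint. Since $H_n$ is cofinal in $\omega_1$, the condition $r_{n+1}$ is large.

After all $r_n$ have been found, choose successively $s_n\in\{s_{n,\alpha}\colon\alpha\in H_n\}$ so that $\dom(s_n\setminus r_{n+1})$ misses the countable set $\bigcup_m\dom r_m\cup\bigcup_{m<n}\dom s_m$. Then $s=\bigcup_n s_n$ is a function. Apply Lemma \ref{L:blocks} to $A=\dom s$. The points of $[q]\cap[s]$ which vanish on $\Gamma_j$ for every $j\notin\{(s_n,n)\colon n\in\omega\}$ form a copy of $D^{\tau}$. By \eqref{E:read}, $f$ is one-to-one on this copy.
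\end{proof}

\section{Model compacta}\label{S:models}

For $0<\alpha<\omega_1$ fix a sequence $(\alpha[n])_{n\in\omega}$ of ordinals $<\alpha$ in which each of them occurs infinitely often. Let $M_0=\{*\}$, and define recursively
\[
N_{\alpha,n}=M_{\alpha[n]}\times D^{\tau_n},\qquad M_\alpha=\{*\}\cup\bigsqcup_{n\in\omega}N_{\alpha,n},
\]
where $M_\alpha$ is the one-point compactification of the topological sum.

\begin{lem}\label{L:models}
Let $0<\alpha<\omega_1$.
\begin{itemize}
\item[(i)] $M_\alpha\in\cR$, $w(M_\alpha)=\tau$ and $M_\alpha^{(\alpha)}=\{*\}$.
\item[(ii)] If $\beta<\alpha$ and $\lambda<\tau$, then $M_\beta\times D^{\lambda}$ embeds as a retract into $N_{\alpha,n}$ for infinitely many $n$.
\item[(iii)] $M_\alpha$ maps, with fibers of weight $<\tau$, onto a countable compactum $S_\alpha$ whose Cantor--Bendixson derivative of order $\alpha$ is a point.
\end{itemize}
\end{lem}
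\begin{proof}
(i) We use induction on $\alpha$; the statement about the weight is clear. Consider the map $(\omega+1)\times\prod_nN_{\alpha,n}\to M_\alpha$ given by $(n,y)\mapsto y_n$ and $(\omega,y)\mapsto *$. It has a section: fix $y^0$, send $*$ to $(\omega,y^0)$, and send $t\in N_{\alpha,n}$ to $(n,y)$, where $y$ is $y^0$ with the $n$-th coordinate replaced by $t$. Hence $M_\alpha\in\cR$. The derivative of order $\alpha[n]$ of $N_{\alpha,n}$ is $\{*\}\times D^{\tau_n}$, and the next one is empty. This shows both that $M_\alpha^{(\alpha)}\subseteq\{*\}$ and that $*\in M_\alpha^{(\beta+1)}$ for all $\beta<\alpha$.

(ii) Take any $n$ with $\alpha[n]=\beta$ and $\tau_n\geq\lambda$.

(iii) Define $S_\alpha$ by the same recursion with the factors $D^{\tau_n}$ omitted, and let the map forget these factors.
\end{proof}

\begin{pro}\label{P:embed}
If $K$ is dyadic, $\alpha<\omega_1$ and $K^{(\alpha)}\neq\emptyset$, then $K$ contains a copy of $M_\alpha$.
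\end{pro}
\begin{proof}
Using Lemmas \ref{L:countable} and \ref{L:rich} and taking the union of an increasing sequence of countable sets, we find a countable $A\subseteq\Gamma$ such that
\begin{itemize}
\item[(1)] $Z_\beta$ depends on $A$ for all $\beta\leq\alpha$;
\item[(2)] if $\beta<\alpha$, $m\in\omega$, and $r$ is a condition with $\dom r\subseteq A$ and $[r]\cap Z_{\beta+1}\neq\emptyset$, then there is an $m$-rich $s\supseteq r$ with $\dom s\subseteq A$ and $[s]\cap Z_\beta\neq\emptyset$.
\end{itemize}
Take $\Sigma$, $\Gamma_j$ and $q$ from Lemma \ref{L:blocks}, and identify $[q]$ with $D^A\times\prod_{j\in\Sigma}D^{\Gamma_j}$. We write $x_j=x|\Gamma_j$ and $x_J=(x_j)_{j\in J}$. For a condition $r$ with $\dom r\subseteq A$, a finite $J\subseteq\Sigma$ and a non-empty closed $P\subseteq\prod_{j\in J}D^{\Gamma_j}$ put
\[
\langle r,J,P\rangle=\{x\in[q]\cap[r]\colon x_J\in P\}.
\]
Call $(r,J,P)$ admissible if $x_J=y_J$ whenever $x,y\in\langle r,J,P\rangle$ and $f(x)=f(y)$. We prove the following by induction on $\beta\leq\alpha$.

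\smallskip
\emph{If $(r,J,P)$ is admissible and $[r]\cap Z_\beta\neq\emptyset$, then there is a map $e\colon M_\beta\times P\to\langle r,J,P\rangle$ such that $e(t,u)_J=u$ for all $t,u$, and $fe$ is one-to-one.}
\smallskip

\noindent The proposition is the case where $\beta=\alpha$, $r$ and $J$ are empty, and $P$ is a point.

Pick $z\in\pi_A([r]\cap Z_\beta)$ and let $e(*,u)=(z,u,0)$, where $0$ fills the blocks outside $J$. By admissibility $fe$ maps $\{*\}\times P$ homeomorphically onto a set $G\subseteq K$. If $\beta=0$ we are done.

Let $\beta>0$. We define $e$ on the sets $N_{\beta,n}\times P$ one after another. Suppose that this has been done for the indices $i<n$, and that the compact set $H=fe(\bigcup_{i<n}N_{\beta,i}\times P)$ misses $G$. Let $F$ and $J'$ range over finite sets with $\dom r\subseteq F\subseteq A$ and $J\subseteq J'\subseteq\Sigma$. The compact sets $\langle z|F,J',P\times\{0\}\rangle$ form a downward directed family with intersection $e(\{*\}\times P)$. Hence there are such sets $F_n$ and $J_n$ with
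\begin{equation}\label{E:miss}
f\bigl(\langle z|F_n,J_n,P\times\{0\}\rangle\bigr)\cap H=\emptyset .
\end{equation}
We may assume that they contain the first $n$ elements in fixed enumerations of $A$ and $\Sigma$, respectively.

Take $m\geq n$ greater than the second entry of every member of $J_n$. Then $w(G)=w(P)<\tau_m$. Since $[z|F_n]$ meets $Z_\beta\subseteq Z_{\beta[n]+1}$, property (2) gives $j=(s,m)\in\Sigma\setminus J_n$ with $s\supseteq z|F_n$ and $[s]\cap Z_{\beta[n]}\neq\emptyset$. By \eqref{E:read}, on the compact set $[q]\cap[s]$ the block $x_j$ is a continuous function of $f(x)$. Therefore
\[
\{x_j\colon x\in[q]\cap[s],\ f(x)\in G\}
\]
is a continuous image of a closed subset of $G$. It is thus a closed subset of $D^{\Gamma_j}$ of weight $<\tau_m=|\Gamma_j|$, and its complement contains a copy $Q$ of $D^{\tau_n}$.

The triple $(s,J_n\cup\{j\},P\times\{0\}\times Q)$ is admissible, by \eqref{E:read} and the admissibility of $(r,J,P)$. The inductive hypothesis for $\beta[n]$, applied to this triple, defines $e$ on $M_{\beta[n]}\times Q\times P=N_{\beta,n}\times P$. On this set $fe$ is one-to-one and $e(t,u)_J=u$. Its image under $fe$ misses $H$ by \eqref{E:miss}, and misses $G$ by the choice of $Q$.

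Now $e$ is defined everywhere and $fe$ is one-to-one. For $t\in N_{\beta,n}$ the points $e(t,u)$ and $e(*,u)$ agree on $F_n$ and on all blocks from $J_n$. Hence $e$ is also continuous at the points of $\{*\}\times P$.
\end{proof}

The same models bound dyadic compacta from above. It will be important that the given map $f$ itself factors.

\begin{pro}\label{P:factor}
Let $f\colon D^\Gamma\to K$ be a surjection, $\alpha<\omega_1$ and $K^{(\alpha+1)}=\emptyset$. Then, for some $\lambda<\tau$, the map $f$ is a composition $D^\Gamma\to M_\alpha\times D^{\lambda}\to K$.
\end{pro}
\begin{proof}
By Lemma \ref{L:image}, $Z_{\alpha+1}=\emptyset$. So it is enough to prove, by induction on $\beta\leq\alpha$, the following fibered statement.

\smallskip
\emph{Let $U\subseteq D^\Gamma$ be a non-empty clopen set missing $Z_{\beta+1}$, and let $B^0\subseteq\Gamma$, $|B^0|<\tau$. Then there are a set $B\supseteq B^0$ with $|B|<\tau$, on which $U$ depends, and maps $g\colon U\to M_\beta$ and $h\colon M_\beta\times\pi_B(U)\to K$ such that}
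\begin{itemize}
\item[(a)] $h(g(x),\pi_B(x))=f(x)$ \emph{for all} $x\in U$;
\item[(b)] $h(t,u)\in f(\pi_B^{-1}(u))$ \emph{for all} $t,u$.
\end{itemize}
\smallskip

Let $Z=U\cap Z_\beta$. By compactness, $w(f(Z))<\tau$. Choose a countable $A$ on which $U$ and $Z$ depend, and then $B\supseteq A\cup B^0$ with $|B|<\tau$ on which $f|Z$ depends. For $u\in D^B$ let $\bar u\in D^\Gamma$ be its extension by zeros. If $\beta=0$, then $Z=U$ and we put $h(*,u)=f(\bar u)$.

Let $\beta>0$. Partition $U\setminus Z$ into at most countably many non-empty clopen sets $U_i$ depending on $A$. By compactness $U_i$ misses $Z_{\beta_i+1}$ for some $\beta_i<\beta$. The inductive hypothesis, applied to $U_i$ and $B$, gives a set $B_i\supseteq B$ and maps
\[
g_i\colon U_i\to M_{\beta_i},\qquad h_i\colon (M_{\beta_i}\times D^{B_i\setminus B})\times\pi_B(U_i)\to K .
\]
By Lemma \ref{L:models}(ii) we can choose distinct numbers $n_i$ and regard $M_{\beta_i}\times D^{B_i\setminus B}$ as the range of a retraction $\rho_i$ of $N_{\beta,n_i}$. Put $g(x)=(g_i(x),\pi_{B_i\setminus B}(x))\in N_{\beta,n_i}$ for $x\in U_i$, and $g(x)=*$ for $x\in Z$. Put
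\[
h(t,u)=\begin{cases}h_i(\rho_i(t),u)&\text{if } (t,u)\in N_{\beta,n_i}\times\pi_B(U_i)\text{ for some } i,\\ f(\bar u)&\text{otherwise.}\end{cases}
\]
Then (a) and (b) hold. The map $g$ is continuous, since the preimage of each $N_{\beta,n}$ is a clopen set on which $g$ is continuous. The map $h$ is clearly continuous on each of the open sets $M_\beta\times\pi_B(U_i)$. Finally, let $u\in\pi_B(Z)$. Then $f(\pi_B^{-1}(u))$ is a single point, so each neighborhood of this point contains $f(\pi_B^{-1}(u'))$ for all $u'$ near $u$. By (b), $h$ is continuous at $(t,u)$ for every $t$.
\end{proof}

\begin{cor}\label{C:upper}
Let $K$ be dyadic and $\hgt(K)=\beta+1<\omega_1$. For all sufficiently large $\lambda<\tau$ the following hold.
\begin{itemize}
\item[(i)] $C(K)$ embeds isometrically into $C(M_\beta\times D^\lambda)$.
\item[(ii)] If $K$ is almost Milutin, then $C(K)\prec C(M_\beta\times D^\lambda)$.
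\item[(iii)] If $K\in\cR$, then $K$ embeds into $M_\beta\times D^\lambda$ as a retract.
\end{itemize}
\end{cor}
\begin{proof}
Write $f=hg$ with $g\colon D^\Gamma\to M_\beta\times D^\lambda$. Then $h$ is onto, which gives (i). If $f$ and $u$ are as in the definition of an almost Milutin compactum, then $\psi\mapsto u(\psi\circ g)$ is a left inverse of $\varphi\mapsto\varphi\circ h$. If $f$ is a retraction, then $g|K$ is a section of $h$.
\end{proof}

\section{Classification of the spaces $C(K)$}\label{S:class}

Theorems \ref{T:order} and \ref{T:main} below rest on three lemmas about the models. In these lemmas we keep the assumption $\tau>\cf\tau=\omega$. For $0<\alpha<\omega_1$ let
\[
E_\alpha=E_\alpha^{\tau}=\{\varphi\in C(M_\alpha)\colon\varphi(*)=0\}=\Bigl(\sum_{n}C(N_{\alpha,n})\Bigr)_{c_0}.
\]

\begin{lem}\label{L:sum}
Let $\{K_i\}$ be an at most countable family of members of $\cR$ with $\hgt(K_i)\leq\alpha$. Then $(\sum_iC(K_i))_{c_0}\prec E_\alpha$. Consequently $E_\alpha\simeq c_0(E_\alpha)$.
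\end{lem}
\begin{proof}
By Corollary \ref{C:upper}(iii) and Lemma \ref{L:models}(ii) there are distinct $n_i$ such that $K_i$ is a retract of $N_{\alpha,n_i}$. So $C(K_i)$ is isometric to the range of a projection of norm one in $C(N_{\alpha,n_i})$, and the first statement follows. Since $\hgt(N_{\alpha,n})\leq\alpha$, it gives $c_0(E_\alpha)\prec E_\alpha$, and Theorem \ref{T:dec} applies.
\end{proof}

The splitting in the next lemma is the one used in \cite{bp} for countable compacta.

\begin{lem}\label{L:split}
If $K\in\cR$ and $\hgt(K)<\alpha\cdot\omega$, then $C(K)\prec E_\alpha$.
\end{lem}
\begin{proof}
Let $\hgt(K)\leq\alpha\cdot m$; we use induction on $m$. If $F=K^{(\alpha)}$ is empty, apply Lemma \ref{L:sum}. Otherwise, by Corollary \ref{C:derived}, $F\in\cR$ and $K\setminus F$ is a disjoint union of at most countably many non-empty clopen sets $K_i$. Here $\hgt(K_i)\leq\alpha$ and $\hgt(F)\leq\alpha\cdot(m-1)$. By Proposition \ref{P:ext}, $F$ is a retract of $K$. Hence
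\[
C(K)\simeq C(F)\oplus\Bigl(\sum_iC(K_i)\Bigr)_{c_0}\prec E_\alpha\oplus E_\alpha\simeq E_\alpha .\qedhere
\]
\end{proof}

The Szlenk index does not distinguish the spaces $E_\alpha$, since all of them contain $C(D^\omega)$. It does become useful after passing to the countable quotient $S_\alpha$.

\begin{lem}\label{L:invariant}
Let $\alpha=\omega^{\xi}$ with $\xi<\omega_1$. If $L$ is a compactum and $C(L)$ is isomorphic to a quotient of a closed subspace of $C(M_\alpha)$, then $\hgt(L)<\omega^{\xi+1}$.
\end{lem}
\begin{proof}
Let $T$ be an operator of norm $\leq1$ from a closed subspace $Y\subseteq C(M_\alpha)$ onto $C(L)$. Take $c>0$ such that $\|T^*\nu\|\geq c\|\nu\|$ for all $\nu\in C(L)^*$. Let $W=M_\alpha\times D$, and let $\mathcal P(W)$ be the compactum of Radon probability measures on $W$. For $\mu\in\mathcal P(W)$ let $\hat\mu\in C(M_\alpha)^*$ be the difference of the restrictions of $\mu$ to the two copies of $M_\alpha$. Every functional of norm $\leq1$ has this form. Hence, by the Hahn--Banach theorem, the projection $p$ of the compactum
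\[
X=\{(y,\mu)\in L\times\mathcal P(W)\colon\hat\mu|Y=T^*\delta_y\}
\]
to $L$ is onto. For $(y,\mu),(y',\mu')\in X$ we have
\begin{equation}\label{E:sep}
y\neq y'\quad\Longrightarrow\quad\|\mu-\mu'\|\geq\|T^*(\delta_y-\delta_{y'})\|\geq2c .
\end{equation}

Let $S=S_\alpha\times D$. Lemma \ref{L:models}(iii) gives a map $\theta\colon W\to S$ with fibers of weight $<\tau$. The map $\Theta\colon X\to C(S)^*$, $\Theta(y,\mu)=\theta_*\mu$, is weak$^*$ continuous. Put $\varepsilon=c/5$, let $\Delta_\gamma$ be as in Theorem \ref{T:sam}, and let $Z_\gamma=Z_\gamma(p)$. We show by induction that $\Theta(Z_\gamma)\subseteq\Delta_\gamma$ for all $\gamma$.

Only the successor step needs proof. Let $x\in Z_\gamma$ and $\Theta(x)\notin\Delta_{\gamma+1}$. There is a closed neighborhood $V$ of $x$ such that $\Theta(V\cap Z_\gamma)$ has norm diameter $\leq\varepsilon$. Choose a finite $F\subseteq S$ with $\Theta(x)(F)>1-\varepsilon$, and put $G=\theta^{-1}(F)$. Then $w(G)<\tau$, and $\mu(W\setminus G)\leq2\varepsilon$ for all $(y,\mu)\in V\cap Z_\gamma$. Take a map $g\colon W\to[0,1]^{\lambda}$, with $\omega\leq\lambda<\tau$, which is one-to-one on $G$. If $(y,\mu),(y',\mu')\in V\cap Z_\gamma$ and $g_*\mu=g_*\mu'$, then
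\[
\|(\mu-\mu')|G\|=\bigl\|g_*\bigl((\mu-\mu')|G\bigr)\bigr\|=\bigl\|g_*\bigl((\mu-\mu')|(W\setminus G)\bigr)\bigr\|\leq4\varepsilon .
\]
So $\|\mu-\mu'\|\leq8\varepsilon<2c$, and $y=y'$ by \eqref{E:sep}. It follows that $p(V\cap Z_\gamma)$ is a continuous image of a closed subset of $\mathcal P([0,1]^\lambda)$. Its weight is at most $\lambda$, whence $x\notin Z_{\gamma+1}$. This completes the induction.

By Theorem \ref{T:sam} and Lemma \ref{L:image}, $L^{(\omega^{\xi+1})}=\emptyset$. Since the height is not a limit ordinal, $\hgt(L)<\omega^{\xi+1}$.
\end{proof}

Now let $L$ be a dyadic compactum of any uncountable weight $\tau$. By Theorem \ref{T:eg} and Proposition \ref{P:dichotomy} there are two possibilities.
\begin{itemize}
\item[(A)] $L$ contains $D^\tau$ and $\iota(L)=\infty$. In this case put $E(L)=C(D^\tau)$.
\item[(B)] $\cf\tau=\omega$ and $\iota(L)=\xi<\omega_1$. In this case put $E(L)=E^{\tau}_{\omega^\xi}$.
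\end{itemize}
The space $E(L)$ depends only on the pair $\sigma(L)=(w(L),\iota(L))$. We use the notation $\sigma(K)$ for all infinite compacta and order these pairs lexicographically.

\begin{pro}\label{P:sandwich}
Let $L$ be a non-metrizable dyadic compactum.
\begin{itemize}
\item[(i)] $E(L)\simeq c_0(E(L))$ and $E(L)\prec C(L)$.
\item[(ii)] If $K$ is an infinite dyadic compactum and $\sigma(K)\leq\sigma(L)$, then $C(K)$ embeds isomorphically into $E(L)$. If $K$ is moreover almost Milutin, then $C(K)\prec E(L)$.
\end{itemize}
\end{pro}
\begin{proof}
Let $\tau=w(L)$, and in case (B) let $\alpha=\omega^\xi$.

(i) In case (A) we have $c_0(C(D^\tau))\prec C((\omega+1)\times D^\tau)\prec C(D^\tau)\prec C(L)$ by Proposition \ref{P:ext}, and Theorem \ref{T:dec} applies. In case (B), $L^{(\alpha)}\neq\emptyset$. So $E_\alpha\prec C(M_\alpha)\prec C(L)$ by Propositions \ref{P:embed} and \ref{P:ext}, and the rest is Lemma \ref{L:sum}.

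(ii) Let $\kappa=w(K)$. Suppose first that $\kappa<\tau$ or that (A) holds. Then $C(D^\kappa)\prec E(L)$. A surjection $f\colon D^\Gamma\to K$ can be written as $f_B\pi_B$ with $|B|=\kappa$, and composition with $f_B$ embeds $C(K)$ into $C(D^B)$. If $f$ and $u$ witness that $K$ is almost Milutin, then $\psi\mapsto u(\psi\circ\pi_B)$ is a left inverse of this embedding.

In the remaining case $\kappa=\tau$, (B) holds and $\hgt(K)=\beta+1<\alpha\cdot\omega$. For $\lambda<\tau$ the compactum $M_\beta\times D^\lambda$ belongs to $\cR$ and has height $\beta+1$. By Lemma \ref{L:split}, $C(M_\beta\times D^\lambda)\prec E_\alpha$. It remains to apply Corollary \ref{C:upper}.
\end{proof}

\begin{thm}\label{T:order}
Let $K$ and $L$ be infinite dyadic compacta, with $L$ non-metrizable. The following are equivalent:
\begin{itemize}
\item[(i)] $C(K)$ is isomorphic to a subspace of $C(L)$;
\item[(ii)] $C(K)$ is isomorphic to a quotient of a closed subspace of $C(L)$;
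\item[(iii)] either $w(K)<w(L)$, or $w(K)=w(L)$ and $\iota(K)\leq\iota(L)$.
\end{itemize}
If $K$ is almost Milutin, they are also equivalent to $C(K)\prec C(L)$.
\end{thm}
\begin{proof}
Trivially (i) implies (ii). By Proposition \ref{P:sandwich}, (iii) implies (i), and it implies $C(K)\prec C(L)$ if $K$ is almost Milutin. Assume (ii). Since $w(K)$ is the density of $C(K)$, we have $w(K)\leq w(L)$. Suppose that the weights are equal and $\iota(L)=\xi\neq\infty$. By Proposition \ref{P:sandwich}(ii), $C(L)$ embeds into $E(L)\subseteq C(M_{\omega^\xi})$. Lemma \ref{L:invariant} gives $\hgt(K)<\omega^{\xi+1}$, that is, $\iota(K)\leq\xi$.
\end{proof}

\begin{thm}\label{T:main}
Let $K$ and $L$ be infinite almost Milutin compacta. Then $C(K)\simeq C(L)$ if and only if $w(K)=w(L)$ and $\iota(K)=\iota(L)$. If $K$ is non-metrizable, then $C(K)\simeq E(K)$.
\end{thm}
\begin{proof}
The weight is an isomorphic invariant, so we may assume that $w(K)=w(L)=\tau$. For $\tau=\omega$ the statement is the combination of the theorems of Milutin \cite{mil} and of Bessaga and Pe{\l}czy\'nski \cite{bp}. Let $\tau>\omega$. By Proposition \ref{P:sandwich}, $E(K)\prec C(K)\prec E(K)\simeq c_0(E(K))$. So $C(K)\simeq E(K)$ by Theorem \ref{T:dec}, and likewise $C(L)\simeq E(L)$. Hence equal indices give isomorphic spaces. The converse follows from Theorem \ref{T:order}.
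\end{proof}

\begin{cor}\label{C:count}
Let $\tau>\cf\tau=\omega$. For every almost Milutin compactum $K$ of weight $\tau$, the space $C(K)$ is isomorphic to exactly one of the spaces
\[
C(M_{\omega^{\xi}}),\ \ \xi<\omega_1,\qquad\text{and}\qquad C(D^\tau).
\]
Thus the almost Milutin, the Milutin, the Dugundji and the zero-dimensional Dugundji compacta of weight $\tau$ all give the same $\aleph_1$ isomorphism types.
\end{cor}
\begin{proof}
By Lemma \ref{L:models}(i) the listed compacta belong to $\cR$ and have weight $\tau$. Their indices are $\xi$ and $\infty$, and by Proposition \ref{P:dichotomy} no other values occur.
\end{proof}

\subsection{Zero-dimensional case}
For members of $\cR$ the proof also classifies the spaces $C_p(K)$ of continuous functions with the topology of pointwise convergence. The metrizable case is due to Baars and de Groot \cite{bg}.

\begin{cor}\label{C:cp}
Let $K$ and $L$ be non-metrizable zero-dimensional Dugundji compacta. Then $C_p(K)$ and $C_p(L)$ are linearly homeomorphic if and only if $w(K)=w(L)$ and $\iota(K)=\iota(L)$.
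\end{cor}
\begin{proof}
A linear homeomorphism $C_p(K)\to C_p(L)$ is an isomorphism of Banach spaces by the closed graph theorem, so the condition is necessary. For the converse, equip all function spaces with the pointwise topology in addition to the norm. Give subspaces the induced topology, and finite sums and $c_0$-sums the coordinatewise one. For $K\in\cR$ we can use the retractions provided by Proposition \ref{P:ext} and Corollary \ref{C:upper}(iii) throughout. Then all operators witnessing $E(K)\prec C(K)\prec E(K)$ and $c_0(E(K))\prec E(K)$ are continuous in both topologies. The proof of Theorem \ref{T:dec} only splits off kernels of the given projections, forms $c_0$-sums and rearranges summands. So the isomorphism $C(K)\simeq E(K)$ which it produces is a homeomorphism in both topologies.
\end{proof}

\section{Primariness}\label{S:primary}

A Banach space $X$ is \emph{primary} if $X=Y_1\oplus Y_2$ implies that $Y_1\simeq X$ or $Y_2\simeq X$. By Theorem \ref{T:main} it is enough to examine the spaces $E(K)$. What we need is a partition property of the models.

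\begin{lem}\label{L:partition}
Let $\tau>\cf\tau=\omega$, $K\in\cR$, $\beta<\omega_1$ and $1\leq m<\omega$. Suppose that $K^{(\beta\cdot m)}\neq\emptyset$. Then every lower semicontinuous function $v$ on $K$ with at most $m$ values is constant on some copy of $M_\beta$.
\end{lem}
\begin{proof}
We use induction on $m$. The set $U$ on which $v$ is maximal is open. Suppose that $U$ meets $K^{(\beta)}$, as it does when $m=1$. Then some clopen subset $V$ of $K$ lies in $U$ and has $V^{(\beta)}\neq\emptyset$, and Proposition \ref{P:embed} applies to $V$. Otherwise $v$ has at most $m-1$ values on $K^{(\beta)}$. This compactum belongs to $\cR$ by Corollary \ref{C:derived}, and its derivative of order $\beta\cdot(m-1)$ is non-empty.
\end{proof}

Let $K$ be a non-metrizable almost Milutin compactum of weight $\tau$. Put $N_n=D^\tau$ if $\iota(K)=\infty$, and $N_n=N_{\alpha,n}$ with $\alpha=\omega^{\iota(K)}$ otherwise. Let $\Omega=\bigsqcup_nN_n$. By Theorem \ref{T:main} and Proposition \ref{P:sandwich}(i), $C(K)\simeq C_0(\Omega)$.

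\begin{lem}\label{L:germ}
Let $v$ be a lower semicontinuous function on $\Omega$ with finitely many values, and let $n\in\omega$. For infinitely many $k$ there are a compact set $G\subseteq N_k$ and a point $x\in G$ such that $v|G$ is constant and every neighborhood of $x$ in $G$ contains a copy of each of $N_0,\dots,N_n$.
\end{lem}
\begin{proof}
If $\iota(K)$ is $0$ or $\infty$, the $N_k$ are infinite Cantor cubes of non-decreasing weights. For $k\geq n$ take a non-empty clopen $G\subseteq N_k$ on which $v|N_k$ is maximal, and any $x\in G$.

Otherwise $\alpha$ is a limit ordinal. Choose $\beta<\alpha$ greater than $\alpha[0],\dots,\alpha[n]$, and let $m$ be the number of values of $v$. Since $\alpha$ is a power of $\omega$, we have $\beta\cdot m<\alpha$, so $\alpha[k]=\beta\cdot m$ for infinitely many $k$. For each such $k$, Lemma \ref{L:partition} gives a copy $G\subseteq N_k$ of $M_\beta$ on which $v$ is constant. By Lemma \ref{L:models}(ii) its point $*$ can serve as $x$.
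\end{proof}

Following a well-known approach (see, for instance, \cite{wei}), we study an operator $T$ through the measures $T^*\delta_x$. In the terminology of \cite{ak}, the next theorem says that $C(K)$ has the primary factorisation property.

\begin{thm}\label{T:pfp}
Let $K$ be a non-metrizable almost Milutin compactum. For every operator $T$ on $C(K)$, the identity of $C(K)$ factors through $T$ or through $\id-T$.
\end{thm}
\begin{proof}
We may assume that $T$ acts on $C_0(\Omega)$. Put $\mu_x=T^*\delta_x$ for $x\in\Omega$, and let $\varepsilon=1/10$. For every real $c$ and every open $O\subseteq\Omega$ the function $x\mapsto|\mu_x-c\delta_x|(O)$ is lower semicontinuous. Take a finite set $\Lambda$ of reals such that every point of $[-\|T\|,\|T\|]$ is at distance $<\varepsilon$ from $\Lambda$, and put
\[
v_c(x)=\bigl\lceil\varepsilon^{-1}\|\mu_x-c\delta_x\|\bigr\rceil,\qquad v=\sum_{c\in\Lambda}v_c .
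\]
These functions are bounded, integer-valued and lower semicontinuous.

Apply Lemma \ref{L:germ} to $v$ for $n=0,1,\dots$. We obtain numbers $k_0<k_1<\dots$, compact sets $G_n\subseteq N_{k_n}$ on which $v$ is constant, and points $x_n\in G_n$ such that every neighborhood of $x_n$ in $G_n$ contains copies of $N_0,\dots,N_n$. These properties survive when we pass to a subsequence and renumber it. So we may assume that a single $c\in\Lambda$ satisfies $|\mu_{x_n}(\{x_n\})-c|<\varepsilon$ for all $n$. Put $\nu_x=\mu_x-c\delta_x$. By Theorem \ref{T:ros} we may also assume that $|\nu_{x_n}|(\bigcup_{m\neq n}N_{k_m})<\varepsilon$ for all $n$.

By regularity, $x_n$ has a clopen neighborhood $U_n\subseteq N_{k_n}$ with $|\nu_{x_n}|(U_n)<\varepsilon$. The set $U=\bigcup_nU_n$ is clopen in $\Omega$, and $|\nu_{x_n}|(U)<2\varepsilon$.

On $G_n$ the function $v_c$ equals a constant minus a sum of lower semicontinuous functions. Hence $v_c|G_n$ is continuous, and so locally constant. Therefore $x_n$ has a neighborhood in $G_n\cap U_n$ at all points $x$ of which
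\[
\|\nu_x\|\leq\|\nu_{x_n}\|+\varepsilon\qquad\text{and}\qquad|\nu_x|(\Omega\setminus U)\geq|\nu_{x_n}|(\Omega\setminus U)-\varepsilon .
\]
Choose a copy $P_n$ of $N_n$ in this neighborhood, and put $P=\bigcup_nP_n$. Subtracting the two inequalities, we get
\begin{equation}\label{E:small}
|\nu_x|(U)\leq4\varepsilon\qquad\text{for all } x\in P.
\end{equation}

The set $P$ is closed in $\Omega$ and homeomorphic to $\Omega$. By Proposition \ref{P:ext} there are retractions $\rho_n\colon U_n\to P_n$. Define $J\colon C_0(P)\to C_0(\Omega)$ by $J\varphi=\varphi\circ\rho_n$ on $U_n$ and $J\varphi=0$ off $U$. Let $R\colon C_0(\Omega)\to C_0(P)$ be the restriction operator. Then $RJ=\id$, and \eqref{E:small} yields
\[
\|RTJ-c\cdot\id\|=\|R(\id-T)J-(1-c)\cdot\id\|\leq4\varepsilon<\tfrac12 .
\]
Since $\max\{|c|,|1-c|\}\geq\frac12$, one of the operators $RTJ$ and $R(\id-T)J$ is invertible.
\end{proof}

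By an observation of Dosev and Johnson (see \cite[Section 2]{ak}), it follows that the operators through which the identity does not factor form the unique maximal ideal of the algebra of operators on $C(K)$. Our last statement covers, in particular, all Tychonoff cubes and all infinite compact groups.

\begin{cor}\label{C:primary}
The space $C(K)$ is primary for every infinite almost Milutin compactum $K$.
\end{cor}
\begin{proof}
For metrizable $K$ see \cite{lp,ab,bil}. Let $K$ be non-metrizable and $C(K)=Y_1\oplus Y_2$. Theorem \ref{T:pfp}, applied to the projection onto $Y_1$ along $Y_2$, gives $C(K)\prec Y_i$ for some $i$. Also $Y_i\prec C(K)$, and $C(K)\simeq c_0(C(K))$ by Theorem \ref{T:main} and Proposition \ref{P:sandwich}(i). By Theorem \ref{T:dec}, $Y_i\simeq C(K)$.
\end{proof}

\end{document}
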